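# Exact kinetic Monte Carlo simulation of strained heteroepitaxy in three dimensions at polylogarithmic cost per hop

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is derived which samples the hopping dynamics of the three-dimensional ball and spring model of strained heteroepitaxy with no approximation of the rates. For films of bounded thickness on an $L\times L$ substrate, its expected amortized cost is $O(\log^{10}L)$ arithmetic operations per hop, for arbitrary morphologies with single-height steps. The lattice is coarsened into nested superparticles, each with $O(\log^2L)$ internal modes. These are updated locally and give the elastic energy to within $L^{-10}k_BT$. Guaranteed bounds on all hopping rates are maintained, and every attempted hop is accepted with probability above 90%. The dependence of the cost on thickness, misfit and inverse temperature is at most polynomial.

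---

A film grown on a mismatched substrate can relieve its stress by forming islands, as Ge does on Si. Kinetic Monte Carlo simulations of ball and spring lattices follow this process atom by atom [1,2]. The barrier for a hop contains the change in the elastic energy of the whole relaxed lattice when the atom is removed. Each rate thus requires a global calculation, and each hop changes all the rates.

Lam, Lung and Sander [3] combined Green's functions, superparticles of uniform displacement and acceptance-rejection sampling. They report a cost of roughly $(\log L)^2$ per energy, with errors of up to about 5%. Their bounds on the rates are empirical and occasionally fail, and 55% of their non-adatom attempts are accepted. In the exact limit of their scheme, about $L^2$ energies are recomputed after a hop. Russo and Smereka developed fast global solvers [4]. Schulze and Smereka then obtained large savings from local relaxations, supported by an energy localization principle and supplemented by global updates [5]. Their rates are also approximate. To our knowledge, no exact method has been shown to cost less than order $L^2$ per hop.

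For Coulomb systems, recent methods cost $O(\log N)$ per Metropolis trial [6] or $O(N)$ per exact kinetic event [7]. They rely on a fixed pair interaction, whereas the response of a film changes with its shape. Hierarchical factorizations can be updated after local changes of geometry in polylogarithmic time [8], but this rests on assumptions about numerical ranks and was demonstrated in two dimensions.

In the following, we construct an exact algorithm and prove a polylogarithmic bound on its cost. It draws on the known approximation of local elliptic solutions by small, nested spaces [9,10]. The main new steps are a recursion that builds these spaces with proven ranks and errors (Sec. III), and a way to find every barrier that has drifted without inspecting all of them (Sec. V). The work is analytical, and no simulations are reported.

## I. Model

Sites are $i=(x,z)$, where the column $x$ lies on a periodic $L\times L$ grid and $L$ is a large power of two. Atoms occupy $z\le h(x)$. Those with $z\le0$ are clamped, the substrate ends at $z=D\ge1$, and the film lies above it. A morphology is *admissible* if $D\le h\le L$ and adjacent columns differ in height by at most one. Only admissible morphologies are considered.

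Nearest and next nearest neighbors are joined by springs of equal stiffness, as in Ref. [3]. We also keep the springs of adatoms, which were dropped there for speed. For a spring $b=(i,j)$ with unit direction $n_b$, write
$$(\nabla u)_b=u_i-u_j,\qquad (Bu)_b=n_b\cdot(u_i-u_j).$$
Displacement fields vanish on clamped atoms. The Euclidean norm is $|\cdot|$, and a subscript restricts it to a set. With energies in units of $k_BT$ and displacements scaled accordingly, the elastic energy is
$$E(h)=\min_u\tfrac12|B_hu-g|^2=\tfrac12|\sigma_h|^2, \tag{1}$$
where $\sigma_h=B_hu_h-g$ is the equilibrium stress on the springs present.

The misfit $g_b$ is fixed by the position of the spring. It vanishes except on *film springs*, which have an end above $z=D$. We assume $|g_b|\le g_*\le L$. Here $g_*$ is proportional to the lattice misfit divided by $\sqrt T$, and is about 0.4 for the simulation in Ref. [3].

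A topmost atom $m$ is *removable* if the morphology $h-m$ without it is admissible. It then hops at the total rate
$$\Gamma_m=\nu_m e^{\Delta E_m},\qquad \Delta E_m=E(h)-E(h-m), \tag{2}$$
to a uniformly chosen admissible destination within a fixed range. The local factor $\nu_m$ contains the attempt frequency, the bond counting and the fraction of admissible destinations.

Let $M$ be one plus the largest energy $\sigma_b^2/2$ of a single film spring during the run. We count exact real arithmetic operations, elementary functions and uniform random numbers at unit cost. Constants $C$ and $c$ may change from line to line. They never depend on $L$, $D$, $g$ or the morphology.

## II. Exact relations for arbitrary morphologies

### A. Rigidity

We first derive the lattice Korn inequality
$$|\nabla u|\le C|Bu|. \tag{3}$$
We use the following continuum result [11]. If a domain $G$ is star-shaped with respect to a ball of radius comparable to its diameter, then
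$$\|\nabla\hat u\|_{L^2(G)}\le C\left(\|e(\hat u)\|_{L^2(G)}+\|\nabla\hat u\|_{L^2(\rm ball)}\right).$$
Here $e$ is the symmetric gradient, and $C$ depends only on the ratio of diameter to radius.

Interpolate $h$ bilinearly and put $G=\{x\in(0,L)^2,\ -5L<z<h(x)-3\}$. This domain is star-shaped with respect to a central ball of radius $L/4$ at $z=-4L$, where $u=0$. Each unit cell meeting $G$ has all eight atoms. Such a cell is infinitesimally rigid, since six face diagonals form a tetrahedron and each remaining corner is tied to it by three orthogonal edges. The trilinear interpolant thus satisfies $\|e(\hat u)\|\le C|Bu|$ cell by cell. This bounds $\nabla u$ on all cells inside $G$.

Every spring lies in a tower of $2\times2$ columns, which has at most five layers above its highest cell inside $G$. By the step restriction, each atom is tied to the layer below, within the same tower, by three non-coplanar springs. Hence, if $\nabla u=0$ on that cell and $Bu=0$ above it, then $\nabla u=0$ above it. There are finitely many shapes of tower tops, so this implication gives a uniform bound. Equation (3) follows.

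Summing down the columns also gives
$$|u|\le Cr|\nabla u| \tag{4}$$
for a field supported in a box of height $r$.

### B. Sensitivity of the barriers

Let $\Sigma_h$ be the space of balanced stresses, $B_h^t\sigma=0$, extended by zero to absent springs. Let $N_h$ be the orthogonal projector onto it. Then $\sigma_h=-N_hg$.

Suppose $h'\le h$, and let $S$ be the set of springs of $h$ missing from $h'$. Then $\Sigma_{h'}\subset\Sigma_h$, so $\sigma_{h'}=N_{h'}\sigma_h$. A field $v$ on $h'$ extends to $h$ by the reflection $\bar v(x,z)=v(x,2h'(x)-z)$ for $z>h'(x)$. This folding is at most two-to-one and sends the ends of a spring to nearby atoms of one tower. By Eq. (3), $|B_h\bar v|\le C|B_{h'}v|$.

For $\sigma\in\Sigma_h$ we have $\sigma-N_{h'}\sigma=\sigma|_S+B_{h'}v$, where the last term is the projection of $\sigma$ onto the range of $B_{h'}$. Since $\sigma\cdot B_h\bar v=0$,
$$|B_{h'}v|^2=\sigma\cdot B_{h'}v=-\sigma|_S\cdot B_h\bar v\le C|\sigma|_S|B_{h'}v|.$$
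Therefore
$$|\sigma-N_{h'}\sigma|\le C|\sigma|_S. \tag{5}$$
Now take any two morphologies of the run that are at most $n$ hops apart. Comparing both with their pointwise minimum, which is admissible, gives
$$|\sigma_h-\sigma_{h'}|^2\le CnM. \tag{6}$$

From now on, $S$ denotes the springs of a removable atom $m$, and $N_h^m$ is the diagonal block of $N_h$ on $S$. The range $Z$ of this block consists of all stresses on $S$ with no net force on $m$, because the rigid lattice $h-m$ can balance any forces. For $y\in Z$,
$$y^t(N_h^m)^{-1}y=\min\{|\sigma|^2:\sigma\in\Sigma_h,\ \sigma|_S=y\}.$$
By Eq. (5), this lies between $|y|^2$ and $C|y|^2$. For $y=\sigma_h|_S$ the minimizer is $\sigma_h-\sigma_{h-m}$, so
$$\Delta E_m=\tfrac12y^t(N_h^m)^{-1}y,\qquad \tfrac12|y|^2\le\Delta E_m\le CM. \tag{7}$$
Suppose that $m$ is removable and has the same springs in two morphologies $h$ and $h'$. Both inverse blocks are bounded on $Z$, so Eq. (7) yields
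$$|\Delta E_m(h')-\Delta E_m(h)|\le C\left(\beta\,\Delta E_m(h)+\alpha\sqrt{\Delta E_m(h)}+\alpha^2\right), \tag{8}$$
where $\alpha=|\sigma_{h'}-\sigma_h|_S$ and $\beta=\|N_{h'}^m-N_h^m\|$.

### C. Counting local equilibria

For a box $U$, let $\mathcal S(U)$ be the affine space of fields on $U$ for which every unclamped atom outside the outermost layer of $U$ is force free. Let $\mathcal S_0(U)$ be the corresponding linear space for $g=0$.

Let $\chi$ be a cutoff of slope at most $C/d$. Suppose that, with $g=0$, the field $u$ leaves all unclamped atoms in the support of $\chi$ force free. With $a_i=n_b\cdot u_i$, each spring satisfies
$$(\chi_ia_i-\chi_ja_j)^2=(a_i-a_j)(\chi_i^2a_i-\chi_j^2a_j)+(\chi_i-\chi_j)^2a_ia_j. \tag{9}$$
The first term on the right sums to zero. Equation (3) then gives the Caccioppoli inequality
$$|\nabla(\chi u)|\le Cd^{-1}|u|_T, \tag{10}$$
where $T$ consists of the ends of the springs along which $\chi$ varies.

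Let $P\subset P^*$ be concentric cubes of half-widths $2r$ and $3r$. *For $\eta\le1/L$, the restriction map from $\mathcal S_0(P^*)$ to $P$ has at most*
$$k=C\log^2(1/\eta) \tag{11}$$
*singular values exceeding $\sqrt\eta$.* This rate is known for scalar continuum equations [12]. We adapt the layer argument of Hauck, Ma and Peterseim [12], based on an idea of Li and Wang [13], to an elastic lattice with a free surface.

Take an integer $p=C\log(1/\eta)$. If $r\le Cp$, the claim holds because a local equilibrium is determined by its $O(r^2)$ outermost values. Otherwise put $d=\lfloor r/p\rfloor$. Let $U_j$ be the concentric cube of half-width $2r+jd$, for $0\le j\le p$, with norm
$$\|u\|_j^2=|\nabla u|_{U_j}^2+r^{-2}|u|_{U_j}^2.$$
Choose $\chi=1$ on $U_{j-1}$ and $\chi=0$ beyond distance $d/2$ from it. For $u\in\mathcal S_0(U_j)$, Eqs. (4) and (10) give $\|u\|_{j-1}\le Cd^{-1}|u|_T$.

Cover $T$ by $O(p^2)$ disjoint cubes of side $s=\lfloor cd\rfloor$, each containing an atom. Prolong each cube downward by $3s$. The resulting prisms lie in $U_j$ and have bounded overlap. By the step restriction, their lowest $s$ layers are full. Require $u$ to have zero mean on each of these full blocks. Poincaré's inequality on the blocks, followed by summation up the columns, gives $|u|_T\le Cs\|u\|_j$. For small $c$, we obtain $\|u\|_{j-1}\le\frac12\|u\|_j$ under $n=O(p^2)$ linear conditions.

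Each restriction from $U_j$ to $U_{j-1}$ is a contraction, so the product of its $2n$ largest singular values is at most $2^{-n}$. Such products are submultiplicative, being norms of exterior powers. The $2n$th singular value of the composition is therefore at most $2^{-p/2}$. Since $|u|_P\le r\|u\|_0$ and $\|u\|_p\le C|u|_{P^*}$, Eq. (11) follows.

### D. Joining local equilibria

The cube $P^*$ is spanned by $7^3=343$ vertices $y$ of a grid of spacing $r\ge32$. Let $P_y$ be the cube of half-width $r$ centered at $y$. We show that every field $v$ obeys
$$\operatorname{dist}^2(v,\mathcal S(P^*))\le C_1\sum_y\operatorname{dist}^2(v,\mathcal S(P_y)), \tag{12}$$
with $C_1\ge1$ independent of $r$. Each distance is taken on the box concerned.

Denote the sum by $\Delta^2$, and let $u^y\in\mathcal S(P_y)$ be the nearest points. Take a partition of unity $\chi^y$ on $P^*$, of slope at most $C/r$, with $\chi^y$ supported in the cube of half-width $3r/4$ about $y$. The field $w=\sum_y\chi^yu^y$ satisfies $|w-v|_{P^*}\le C\Delta$.

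Let $\phi$ be supported on the interior atoms of $P^*$. Test the equation for $u^y$ with $\chi^y\phi$ and sum over $y$. This gives
$$(Bw-g)\cdot B\phi=\sum_{b=(i,j)}\sum_y(\chi_i^y-\chi_j^y)\left[u_j^y(\phi_i-\phi_j)-(u_i^y-u_j^y)\phi_j\right],$$
where components along $n_b$ are understood.

The differences $\chi_i^y-\chi_j^y$ sum to zero over $y$. On each spring we may therefore replace $u^y$ by $u^y-u^{y'}$, for any one $y'$ with $\chi_i^{y'}>0$. This field lies in $\mathcal S_0(P_y\cap P_{y'})$ and has norm at most $2\Delta$. The contributing springs are at least $r/4-1$ from the boundary of that box. By Eq. (10), the gradient on them has norm at most $C\Delta/r$. With Eqs. (3) and (4),
$$|(Bw-g)\cdot B\phi|\le C\Delta r^{-1}|B\phi|.$$
Relaxing the interior atoms thus changes $w$ by a field $\psi$ with $|B\psi|\le C\Delta/r$, and hence $|\psi|\le C\Delta$. This proves Eq. (12).

## III. Superparticles with internal modes

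Our superparticles are the dyadic cubes $Q$ of side $2^{\ell+5}$, from level $\ell=0$ up to the level $\ell_*$ of side $L/16$. A *patch* $P$ is the union of the eight cubes of one level around a vertex. Concentric enlargements are written $3P$, $7Q$ and so on.

Instead of solving for the equilibria of a patch, we construct a quadratic penalty that recognizes them,
$$q_P(v)=(v-v_P)^tA_P(v-v_P)+c_P.$$
For a fixed $\eta\le1/L$, it will satisfy
$$\operatorname{dist}^2(v,\mathcal S(P))\le2q_P(v)\quad\text{for all }v, \tag{13a}$$
$$q_P(u)\le C_2^\ell\,\eta\,|u|_{3P}^2\quad\text{for }u\in\mathcal S(3P), \tag{13b}$$
$$\eta\le A_P\le1,\qquad \operatorname{rank}(1-A_P)\le k. \tag{13c}$$
The constant in Eq. (13a) is the same at every level. This allows the error in Eq. (13b) to grow by only a constant factor per level.

At level 0, where the dimension is bounded, take $q_P(v)=\frac12\operatorname{dist}^2(v,\mathcal S(P))+\eta|v|^2$. A patch with no unclamped atom has $q_P=0$.

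At a higher level, the cubes $P_y$ of Sec. II D are patches of the level below, and they cover $2P$. Define
$$\hat q(v)=\min_w\Big\{|v-w|_P^2+2C_1\sum_yq_{P_y}(w)\Big\}, \tag{14}$$
with $w$ ranging over fields on $2P$. By Eqs. (12) and (13a), the second term is at least $\operatorname{dist}^2(w,\mathcal S(P^*))$. The triangle inequality then gives Eq. (13a) for $\hat q$. For $u\in\mathcal S(3P)$, we choose $w=u$ and use $3P_y\subset3P$ to get
$$\hat q(u)\le686\,C_1C_2^{\ell-1}\eta|u|_{3P}^2.$$

The matrix $\hat A$ of $\hat q$ is given by Eq. (14) with each $q_{P_y}(w)$ replaced by $w^tA_{P_y}w$. The second term is then at least $2\eta|w|^2$. It is also at least $\operatorname{dist}^2(w,\mathcal S_0(P^*))$, as seen by scaling $w$ to infinity. The first bound gives $\hat A\ge2\eta/(1+2\eta)\ge\eta$, and the choice $w=0$ gives $\hat A\le1$.

Consider a subspace on which $\hat A\le1/16$. For a unit vector $v$ in it, the minimizer $w$ of this homogeneous problem satisfies
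$$|v-w|_P\le\tfrac14,\qquad \operatorname{dist}(w,\mathcal S_0(P^*))\le\tfrac14,\qquad |w|\le\frac1{4\sqrt\eta}.$$
Its projection $u$ onto $\mathcal S_0(P^*)$ depends linearly on $v$ and has $|u|_P\ge\frac12\ge2\sqrt\eta\,|u|_{P^*}$. By Eq. (11), the subspace has dimension at most $k$.

We obtain $A_P$ by raising every eigenvalue of $\hat A$ above $1/16$ to 1. We keep the minimum point and minimum value of $\hat q$ as $v_P$ and $c_P$. Then $\hat q\le q_P\le16\hat q$, and Eqs. (13) hold with $C_2=16\cdot686\,C_1$.

This rounding need not involve an exact eigenvalue calculation. Factor $\hat A^{-1}-1=FF^t$. Completing squares in $F^tF-15$ gives a subspace of codimension at most $k$ on which $|Fy|^2\le15|y|^2$. If $\Pi$ projects onto its orthogonal complement, then $A_P=(1+F\Pi F^t)^{-1}$ also obeys $\hat A\le A_P\le16\hat A$ and Eq. (13c).

The *mode space* $V_Q$ is spanned by the restrictions to $Q$ of $v_P$ and of the range of $1-A_P$, for the eight patches containing $Q$. Its dimension is at most $8(k+1)$. Since $A_P$ is the identity orthogonally to that range, $\operatorname{dist}^2(u|_Q,V_Q)\le q_P(u)$. Choosing $\eta=\delta^2C_2^{-\ell_*}$, with $\delta\le1/L$, we obtain
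$$\operatorname{dist}(u|_Q,V_Q)\le\delta|u|_{7Q},\qquad k=O(\log^2(L/\delta)), \tag{15}$$
for all $u\in\mathcal S(7Q)$. By scaling, this also holds for $u\in\mathcal S_0(7Q)$.

Only small matrices are needed in Eq. (14). Split $v$ and $w$, on each of the 512 lower-level cubes of $2P$, into parts inside and orthogonal to its mode space. Then
$$q_{P_y}(w)=q_{P_y}(w_\parallel)+|w_\perp|_{P_y}^2,$$
so the minimization separates. The orthogonal part contributes $|v_\perp|^2\,16C_1/(1+16C_1)$, which we round to $|v_\perp|^2$. The remaining part has $O(k)$ variables and is minimized and rounded in $O(k^3)$ operations. It follows that $V_Q$ is contained in the sum of the mode spaces of its eight children. We store an orthonormal basis of $V_Q$ by its coefficients in their bases.

For a vector $y$ on the springs, define
$$[y]_Q^2=\sum_{i\in Q}\sum_{b\ni i}y_b^2.$$
This is additive over children and sums to $2|y|^2$ over one level. We store $[Bv-g]_Q^2$ as a quadratic polynomial in the mode amplitudes of $Q$ and its 26 neighbors. It follows from the children's polynomials in $O(k^3)$ operations.

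Minimizing the energy over the top-level modes is a problem with $O(k)$ unknowns. Denote the resulting field, stress and energy by $\tilde u$, $\tilde\sigma$ and $\tilde E$. The true field is a local equilibrium everywhere, so Eq. (15) gives
$$2(\tilde E-E)=|\tilde\sigma-\sigma|^2\le C\delta^2|u_h|^2.$$
Equations (3) and (4) give $|u_h|\le CL|g|\le CL^{7/2}$. With $\delta=L^{-9}$ and $L$ large,
$$|\tilde\sigma-\sigma|\le L^{-5},\qquad 0\le\tilde E-E\le L^{-10}. \tag{16}$$

Each step of the construction reaches over a bounded number of cubes, and their sides decrease geometrically. All data of $Q$ and its neighbors therefore depend only on the occupancy in a fixed enlargement $Q^+\supset9Q$. Adding or removing an atom affects $O(1)$ cubes per level. Recomputing these, together with $\tilde E$, costs
$$O(k^3\log L)=O(\log^7L). \tag{17}$$
We make all choices of basis deterministically. The data then depend only on the current morphology, and errors do not accumulate in time. Removing and restoring atom $m$ gives $\Delta E_m$ to within $L^{-10}$ at the cost (17).

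## IV. Exact acceptance-rejection sampling of hops

Suppose that every removable atom has a stored estimate $\Omega_m$ with
$$|\Omega_m-\Delta E_m|\le\Lambda=1/20. \tag{18}$$
Section V shows how to guarantee this. As in Ref. [3], we keep upper bounds on the rates in a binary tree, here $\Gamma_m^+=\nu_me^{\Omega_m+\Lambda}$. The clock advances by an exponential waiting time of rate $\sum_m\Gamma_m^+$. An atom is chosen with weight $\Gamma_m^+$, and its hop is accepted if a uniform random number $\xi$ is below
$$p_m=e^{\Delta E_m-\Omega_m-\Lambda}\in[e^{-2\Lambda},1]. \tag{19}$$
Accepted hops occur at exactly the rate $\Gamma_m^+p_m=\Gamma_m$, and $e^{-2\Lambda}>0.9$.

The comparison is decided by the standard squeeze technique [14]. Section III supplies a value $\tilde p_m$ within $2L^{-10}$ of $p_m$. This settles the comparison unless $|\xi-\tilde p_m|\le2L^{-10}$. In that case we compute $\Delta E_m$ exactly by Gaussian elimination on the whole lattice, and use the same $\xi$. This costs $O(L^9)$ but occurs with probability at most $4L^{-10}$. The expected cost of selecting a hop is thus $O(\log^7L)$.

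## V. Guaranteed estimates of elastic energies

To *refresh* an atom is to recompute $\Omega_m$ as in Sec. III. By Eq. (8), a refresh is needed only when the stress on its springs or the block $N_h^m$ has changed appreciably. We search for both kinds of change.

Call $Q$ *undisturbed* by a set of hops if none of them changes a site of $Q^+$. Let $\mu$ be one plus the largest $|\Omega_m|$ stored before the current hop. By Eq. (7), $\mu\le CM$. Put
$$J=2\log_2L,\qquad \theta_1=\frac{c_0}{J\sqrt\mu},\qquad \theta_2=\frac{c_0}{\mu},$$
where $c_0$ is a small constant. Since $\mu\le C(1+|g|^2)\le CL^5$, we have $\theta_1\gg L^{-5}$ and $\theta_2\gg L\delta$.

All removable atoms are refreshed initially and after every $L^2$ hops. After hop number $t$, we update the nearby factors $\nu_m$ and apply three rules.

**Near field.** Refresh the removable atoms in the $O(1)$ level-0 cubes disturbed by the hop. These include any atom that has just become removable or whose springs have changed.

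**Stress.** For each $0\le j<J$ such that $2^j$ divides $t$, compare the present stress with that of $2^j$ hops earlier. This dyadic schedule with a tree search is borrowed from interior point methods [15]. For each $j$ we keep a copy of the superparticle data, and bring it up to date just after each comparison.

Starting from the top level, visit the children of $Q$ if it was disturbed by these $2^j$ hops, or if
$$[\tilde\sigma_t-\tilde\sigma_{t-2^j}]_Q>\theta_1.$$
Refresh the removable atoms in all level-0 cubes reached. Mode amplitudes are passed down through the nested bases. For an undisturbed cube the two copies have identical data, so the test is an evaluation of the stored quadratic form. Each visit costs $O(k^2)$.

On each level, $O(2^j)$ cubes are disturbed. By Eqs. (6) and (16), at most $C2^jM/\theta_1^2$ others exceed the threshold. Summing over $j$ gives an amortized $O(M^2\log^3L)$ refreshes per hop.

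**Response.** Consider the $O(\log L)$ maximal cubes $Q$ undisturbed by hop $t$. Let $W_Q$ be the sum of the mode spaces of $Q$ and its neighbors. Choose $v_1,\dots,v_n\in W_Q$, with $n=O(k)$, whose images $Bv_a$ form an orthonormal basis of $BW_Q$ for $[\,\cdot\,]_Q$. Give each subcube $Q'$ the leverage weight
$$\omega(Q')=\sum_a[Bv_a]_{Q'}^2.$$
By the Cauchy–Schwarz inequality,
$$[Bv]_{Q'}^2\le\omega(Q')[Bv]_Q^2\quad\text{for }v\in W_Q. \tag{20}$$
Starting from $Q$, visit the children of every subcube with $\omega>\theta_2$. Refresh the removable atoms in all level-0 cubes reached. Each visit costs $O(k^3)$. The weights on one level sum to $n$, so at most $n/\theta_2$ of them exceed the threshold. This rule gives $O(M\log^3L)$ refreshes per hop.

We now prove Eq. (18). Let $m$ be removable after hop $t$ and last refreshed after hop $t_0<t$. By the near-field rule, its level-0 cube has been undisturbed since then. Put $\mu_0=\max(1,\Delta E_m(h_{t_0}))$. All later values of $\mu$ are at least $\mu_0$.

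The interval $(t_0,t]$ is a union of at most $2J$ aligned dyadic intervals, each shorter than $L^2$. At the end of each, the stress search stopped at an undisturbed cube containing $m$. With Eq. (16), the stress on the springs of $m$ changed by at most $2\theta_1$ over that interval. Hence
$$\alpha\le4c_0/\sqrt{\mu_0}. \tag{21}$$

Next, let $Q$ be the largest cube containing $m$ that is undisturbed throughout $(t_0,t]$. It is a maximal undisturbed cube for at least one of these hops. The response search at that hop did not reach $m$. Thus $m$ lies in a subcube $Q'$ with $\omega(Q')\le\theta_2\le c_0/\mu_0$.

Put $X=N_{h_t}-N_{h_{t_0}}$, which is symmetric with norm at most one. For any spring vector $y$, we have $N_hy=y-B_hv_h$ on the springs of $h$, where $B_h^tB_hv_h=B_h^ty$ and $|v_h|\le CL|y|$. The two lattices coincide in $9Q$. There, $Xy=Bv$ with $v=v_{h_{t_0}}-v_{h_t}\in\mathcal S_0(9Q)$. By Eq. (15), $v$ is within $CL\delta|y|$ of $W_Q$ on $3Q$. Equation (20) then gives
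$$|Xy|_S\le\sqrt{2\theta_2}\,|Xy|+\theta_2|y|. \tag{22}$$
In particular, $|Xy|_S\le3\sqrt{\theta_2}|y|$ for all $y$. By symmetry, $|Xy|\le3\sqrt{\theta_2}|y|$ when $y$ is supported on $S$. Substituting this back into Eq. (22), we find
$$\beta\le6\theta_2\le6c_0/\mu_0. \tag{23}$$

Equations (8), (21) and (23) show that $\Delta E_m$ has changed by at most $Cc_0$ since its refresh. Choosing $c_0$ with $Cc_0+L^{-10}\le\Lambda$ proves Eq. (18) for every possible sequence of hops.

## VI. Largest stress in a film

It remains to show that stress concentration cannot make $M$ grow with $L$. We derive, for every morphology with $h\le D+H$,
$$\sigma_b^2\le Cg_*^2H^3\quad\text{on all film springs}. \tag{24}$$
Related large-scale estimates are known for continuum equations over rough boundaries [16].

Let $R$ be a power of two between $C_3H$ and $2C_3H$, with $C_3$ chosen below. If $R>L/64$, Eq. (24) follows from $|\sigma|^2\le|g|^2\le Cg_*^2HL^2$. Otherwise, tile the plane by $R\times R$ squares $\tau$.

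Consider first the bare substrate, with stiffness matrix $K=B^tB$. Horizontal unit differences $\partial$ commute with $K$. Suppose $Kw=0$ in a full-depth cylinder $U$ of half-width $\rho$ around column $x$. Applying Eq. (10) successively to horizontal differences gives $|\nabla\partial^aw|\le C\rho^{-a}|\nabla w|_U$ on the cylinder of half the width, for $a\le3$. The planar lattice Sobolev inequality, $|\varphi(x)|\le C\sum_{a\le2}\rho^{a-1}|\partial^a\varphi|$, then yields
$$|\nabla w|_x\le C\rho^{-1}|\nabla w|_U,\qquad |\nabla\partial w|_x\le C\rho^{-2}|\nabla w|_U. \tag{25}$$
The subscript $x$ selects the springs meeting that column. For any field, summation up from the clamped base also gives
$$|\partial w(x,D)|^2\le2|\nabla w|_x|\nabla\partial w|_x. \tag{26}$$

Let $f$ be forces of zero sum in a box $U_f\subset\{z\le D\}$ of size $O(R)$, possibly including clamped atoms. Let $v$ solve $Kv=f$ on the unclamped atoms. Poincaré's inequality gives $|f\cdot w|\le CR|f||\nabla w|_{U_f}$ for all $w$. Hence $|\nabla v|\le CR|f|$. From $K\partial v=\partial f$ we also get $|\nabla\partial v|\le C|f|$. Summing Eq. (26) over columns,
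$$|\partial v(\cdot,D)|\le C\sqrt R\,|f|.$$

Far from $U_f$ we need decay. Let $y$ be supported on springs at horizontal distance at least $\rho/2$ from $U_f$, where $\rho\ge R$. Put $w=K^{-1}\nabla^ty$, so that $|\nabla w|\le C|y|$. Applying Eq. (25) to the $O(R^2)$ columns of $U_f$ gives
$$|y\cdot\nabla v|=|f\cdot w|\le CR^2\rho^{-1}|f||y|.$$
This bounds the norm of $\nabla v$ on the distant springs. Equations (25) and (26) now give $|\partial v(x,D)|\le CR^2\rho^{-5/2}|f|$ at distance $\rho$. The norm on a tile at that distance is at most $C\sqrt R\,(R/\rho)^{5/2}|f|$, which is summable over the plane. Thus
$$\sum_\tau|\partial v(\cdot,D)|_\tau\le C\sqrt R\,|f|. \tag{27}$$

Return to the film, with equilibrium field $u$. For each tile, sum $\sigma_b^2$ over the springs with an end above that tile at $z>D-R$. Let $Y$ be the largest of these sums. Center a cube $U$ of side $7R$ on the maximizing tile at height $D$, and let $U_-$ be its part with $z\le D$.

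If $U$ contains no clamped atom, let $w$ be $u$ minus its mean over $U_-$. Otherwise let $w=u$. Put $f=w$ on $U_-$. In the second case, cancel the total force by uniform forces on the congruent clamped box just below $U_-$. In both cases,
$$f\cdot u=|w|_{U_-}^2,\qquad |f|\le\sqrt2\,|w|_{U_-}.$$
Extend the response $v$ into the film by $\bar v(x,z)=v(x,D)$. Equilibrium gives $\sigma\cdot B\bar v=0$, and the substrate springs contribute $f\cdot u$ to this sum. Each column meets $O(H)$ film springs, so by Eq. (27),
$$f\cdot u=-\sum_{b\in\rm film}\sigma_b(B\bar v)_b\le C\sqrt{YHR}\,|f|.$$
Hence $|w|_{U_-}^2\le CHRY$.

From a film atom, follow $H$ springs in each of the directions $(0,0,-1)$, $(1,0,-1)$ and $(0,1,-1)$. All these springs exist, and the three paths end at $z\le D$. Their elongations determine the displacement of the atom from those of the end points. Summing over the film above the central $5R\times5R$ square gives
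$$|w|_{\rm film}^2\le C|w|_{U_-}^2+CH^2(Y+g_*^2HR^2).$$

Finally, take a cutoff $\chi$ of slope $C/R$ that equals one on the springs counted in $Y$ and is supported in the central cube of side $4R$. The first term on the right of Eq. (9), applied to $w$, now sums to $g\cdot B(\chi^2w)$. Also $|B(\chi^2w)|\le|B(\chi w)|+C|w|/R$, with $|w|$ taken over the two regions just estimated. Consequently
$$Y\le CR^{-2}|w|^2+Cg_*^2HR^2\le C\frac HR\,Y+Cg_*^2HR^2.$$
These constants do not depend on $C_3$. For large $C_3$ the first term is at most $Y/2$, and Eq. (24) follows.

## VII. Results

The rules of Sec. V require an amortized $O(M^2\log^3L)$ refreshes per hop, each at the cost (17). The searches visit at most a further factor $O(\log L)$ of cubes, at $O(k^3)$ each, and so obey the same total bound. Updating the $J$ copies costs $O(\log^8L)$ per hop. Building all copies and the first estimates costs $O(L^3\log^7L)$. We have proved the following.

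**Theorem.** *From any admissible initial morphology, and after a setup of $O(L^3\log^7L)$ operations, the algorithm generates the continuous-time process (2) exactly. Every attempt is accepted with probability greater than $0.9$. The expected cost of the first $n$ hops is at most*
$$C\,n\,\langle M^2\rangle\log^{10}L, \tag{28}$$
*where the average is over trajectories of $n$ hops. If the film is at most $H$ layers thick, then $M\le1+Cg_*^2H^3$.*

At fixed misfit, temperature and maximum thickness, the cost is therefore $O(\log^{10}L)$ per hop. Neither $M$ nor $H$ needs to be known in advance. The solver of Sec. III can also be used alone. For any tolerance $\varepsilon<1$, it maintains the total elastic energy to within $\varepsilon$ at a worst-case cost of $O(\log L\,\log^6(L/\varepsilon))$ per added or removed atom.

## VIII. Discussion

Both the coarsening error and the sampling error of Ref. [3] can be removed while keeping the cost per hop polylogarithmic. Internal modes make the superparticles accurate to any inverse power of $L$. The same modes locate the few barriers that need recomputing. No small-slope approximation, truncation of the interactions or assumption on numerical ranks is involved. Deposition changes a single site and can be included as an event of known rate.

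The improvement is in exactness and asymptotic cost. The exponent and the constants are large, the constants $C_1$ and $c_0$ used by the algorithm have not been evaluated, and rounding errors have not been analyzed. We do not claim a shorter run time than the approximate methods [3,5] at present lattice sizes. The restriction to single-height steps, shared with Ref. [3], is used in the proofs, and surfaces with cliffs or overhangs are not covered.
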